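\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hb}{\mathbb H}
\newcommand{\X}{\mathbb X}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Sc}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\diff}{\,\mathrm d}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
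\DeclareMathOperator{\FWER}{FWER}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of Family-Wise Error Control for Change-Point Tests
in High-Dimensional Functional Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"ucher and Decker recently showed that a residual block multiplier bootstrap
controls the family-wise error rate when many Hilbert-space-valued time series
are tested simultaneously for a change in mean. We give a short, self-contained
proof of this theorem and of the Gaussian approximation behind it. The argument
stays in the Hilbert spaces and never projects the statistic onto principal
components. It consists of an anti-concentration inequality that follows from
convexity, one interpolation formula, and one estimate of the bootstrap
covariance. The resulting bounds are stronger than the original ones. The
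Gaussian approximation holds at rate $n^{-1/8}$ up to logarithmic factors. The
error bound for the bootstrap involves neither the clipping parameter nor the
length of the small blocks, and a lower bound is needed only for the leading
eigenvalues.
\end{abstract}

\noindent\emph{MSC subject classifications.} Primary 62G10, 62R10; secondary
62M10, 60F05.

\noindent\emph{Keywords.} Anti-concentration, CUSUM statistics, family-wise error
control, functional time series, multiplier bootstrap, Stein's method.

\section{Introduction}
\label{sec:intro}

Sensor networks and financial markets deliver, at each of $n$ time points, one
curve for each of $K$ units. An analyst who suspects a structural break usually
wants a list of the units affected, together with a guarantee that the list
contains no false entry. The guarantee must cover dependence over time,
arbitrary dependence between the units, and values of $K$ far beyond $n$.

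For one functional time series, tests based on the norm of the cumulative-sum
(CUSUM) process were studied by \citet{STW16} and \citet{ARS18}. For many
real-valued series, \citet{Jir15} obtained simultaneous tests, and for many
functional series, \citet{LLS24} obtained a global test. \citet{BD26} joined
these lines of work. They compare all coordinatewise CUSUM statistics with one
bootstrap critical value. Their main theorem bounds the family-wise error rate
of this rule nonasymptotically, whichever coordinates have changed.

The proof in \citet{BD26} is long. The statistic, its bootstrap version and the
limiting Brownian bridge are each restricted to interior time points and
projected onto finitely many eigenfunctions, and the first two are also coupled
to sums of independent blocks. The resulting finite-dimensional problems are
solved by a central limit theorem, a Gaussian comparison bound and an
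anti-concentration inequality for mixed norms, all adapted from \citet{DKV25}.
The errors of the successive reductions are then balanced.

We show that these reductions can be avoided. Our proof has three parts.

\begin{enumerate}
\item \emph{Anti-concentration from convexity} (Proposition~\ref{prop:ac}).
Adding a small independent copy to a Gaussian vector rescales its norm $Z$, and
so changes $\E(Z-t)_+$ only to second order. Any mass of $Z$ near $t$ changes it
to first order. Comparing the two effects bounds that mass.

\item \emph{Interpolation without projection}
(Propositions~\ref{prop:comparison} and~\ref{prop:clt}). A function of squared
Hilbert norms has dimension-free derivatives. One interpolation formula for such
a function compares the Brownian bridge both with other Gaussian vectors and
with the CUSUM process itself. The latter is not cut into blocks.

\item \emph{One covariance estimate for the bootstrap}
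(Proposition~\ref{prop:boot}). Given the data, the bootstrap process is
Gaussian. Blocking, trimming and the estimation of means therefore matter only
through its covariance operator.
\end{enumerate}

Several of the tools are borrowed. Smoothing a maximum by a sum of exponentials
and interpolating to a Gaussian vector follows \citet{Rol13} and \citet{CCK13}.
The gain from confining the second derivative to a thin layer is taken from
\citet{CCKK22}. The telescoping sum in Lemma~\ref{lem:stein} is a version of the
decomposition of \citet{Sun07}; see also \citet{LS20}. We have not found the
anti-concentration argument of Lemma~\ref{lem:convex} in the literature, but it
has close relatives. Bounds in terms of the expected maximum are due to
\citet{CCK15}, an independent copy is used by \citet{DEZ15} to bound the
variance of a maximum from below, and \citet{CCKK26} derive a boundary estimate
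for random signs from convexity. Gaussian anti-concentration without a lower
bound on all variances was obtained by \citet{DKV25} and \citet{Vij26}. Beyond
textbook facts, the only result that we use without proof is Rosenthal's
inequality in Hilbert spaces \citep{Pin94}.

Section~\ref{sec:method} recalls the procedure. Section~\ref{sec:theory} states
our results and deduces Theorems~3.1 and~3.2 of \citet{BD26} from them. The
proofs are in the appendices. The separate results of \citet{BD26} on power and
on localization are not treated here.

\section{Statistical Methodology}
\label{sec:method}

The model and the procedure in this section are those of \citet{BD26}.

\subsection{Observation scheme}

Write $[n]=\{1,\dots,n\}$, and let $\Hb_1,\dots,\Hb_K$ be real separable Hilbert
spaces. The data are
\[
f_k^{(i)}=\mu_k+\delta_k\one\{i>\omega_k\}+\eps_k^{(i)}\in\Hb_k,
\qquad i\in[n],\ k\in[K],
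\]
with unknown $\mu_k,\delta_k\in\Hb_k$ and $\omega_k\in[n-1]$. The noise vectors
$\eps^{(i)}=(\eps_k^{(i)})_{k\in[K]}$, $i\in\Z$, form a centered strictly
stationary sequence in $\bigoplus_k\Hb_k$. The aim is to find
$\Sc=\{k:\delta_k\ne0\}$.

\subsection{Simultaneous testing}

With $\bar f_k=n^{-1}\sum_{i=1}^nf_k^{(i)}$, put
\[
C_{n,k}(s)=\frac1{\sqrt n}\sum_{i=1}^s\big(f_k^{(i)}-\bar f_k\big),
\qquad T_{n,k}=\max_{s\in[n]}\|C_{n,k}(s)\|,
\qquad T_n=\max_{k\in[K]}T_{n,k},
\]
and let $\widehat\omega_k$ be the smallest maximizer of
$s\mapsto\|C_{n,k}(s)\|$. At level $\gamma\in(0,1)$, the procedure reports
$\widehat\Sc_\gamma=\{k:T_{n,k}^2>\widehat Q_{1-\gamma}\}$, where the critical
value is defined next.

\subsection{Bootstrap calibration}

The tuning parameters are integer block lengths $q\ge1$ and $r$, a trimming
radius $g$ and a clipping parameter $\tau$. We allow
\begin{equation}\label{eq:tuning}
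0\le r\le q\le n/4,\qquad 0\le g\le q,\qquad 0\le\tau<1/2 .
\end{equation}
Let $m=\lfloor n/(q+r)\rfloor$ and $I_\ell=(\ell-1)(q+r)+[q]$ for $\ell\in[m]$.
Let $\widetilde\omega_k$ be the point of $[\tau n,(1-\tau)n]$ nearest to
$\widehat\omega_k$, and set
\[
N_{L,k}=(q+r)\Big\lfloor\frac{\widetilde\omega_k-g}{q+r}\Big\rfloor,
\qquad
N_{R,k}=(q+r)\Big\lceil\frac{\widetilde\omega_k+g}{q+r}\Big\rceil .
\]
The \emph{retained segments} of coordinate $k$ are $\{i\in[n]:i\le N_{L,k}\}$
and $\{i\in[n]:i>N_{R,k}\}$; either may be empty. For $i$ in a retained segment,
the residual $\widehat\eps_{i,k}$ is $f_k^{(i)}$ minus the average of the
observations of coordinate $k$ over that segment. For all other $i$ it is zero.
With standard normal $e_1,\dots,e_m$, independent of each other and of the data,
the bootstrap process is
\begin{equation}\label{eq:boot}
C_k^*(s)=\frac1{\sqrt{mq}}\sum_{\ell=1}^me_\ell
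\sum_{i\in I_\ell}\Big(\one\{i\le s\}-\frac sn\Big)\widehat\eps_{i,k}.
\end{equation}
For nonempty $\Jc\subseteq[K]$, let $\widehat Q_{1-\gamma}(\Jc)$ be the
$(1-\gamma)$-quantile of $\max_{k\in\Jc}\max_{s\in[n]}\|C_k^*(s)\|^2$ given the
data. The critical value is $\widehat Q_{1-\gamma}=\widehat Q_{1-\gamma}([K])$.

\section{Theoretical Guarantees}
\label{sec:theory}

\subsection{Assumptions on the data-generating process}

Let $\beta_h$ be the total variation distance between the joint law of
$(\eps^{(i)})_{i\le0}$ and $(\eps^{(i)})_{i\ge h}$ and the product of their laws.

\begin{itemize}
\item[{[A1]}] For some $D_\psi,C_\beta>0$ and $c_\beta>2$, we have
$\E\exp(\|\eps_k^{(1)}\|/D_\psi)\le2$ for all $k\in[K]$ and
$\beta_h\le C_\beta h^{-c_\beta}$ for all $h\ge1$.
\end{itemize}
Under [A1], the long-run covariance operator
$\Kc=\sum_{h\in\Z}\Cov(\eps^{(0)},\eps^{(h)})$ converges in trace norm; see
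Appendix~\ref{sec:mixing}. Denote its blocks by $\Kc_{kk'}$ and the eigenvalues
of $\Kc_{kk}$ by $\lambda_{k1}\ge\lambda_{k2}\ge\cdots\ge0$.
\begin{itemize}
\item[{[A2]}] For some $C_L,C_U>0$ and $\gamma_U>1/2$, we have
$\lambda_{k1}\ge C_L^2$ and $\lambda_{kj}\le C_U^2j^{-2\gamma_U}$ for all $k$ and
$j$.
\end{itemize}
Let $\mathcal P$ be the class of distributions satisfying [A1] and [A2] with
given constants, and let $\mathcal P_0$ be the subclass with $\Sc=\varnothing$.
\citet{BD26} require in addition that every nonzero eigenvalue satisfies
$\lambda_{kj}\ge C_L^2j^{-2\gamma_L}$, for some $\gamma_L\ge\gamma_U$. Their
classes are thus contained in ours. Throughout,
\[
d=6+\frac1{2\gamma_U-1}.
\]

\subsection{Gaussian approximation}

Let $\mathbb B=(\mathbb B_k)_{k\in[K]}$ be the Brownian bridge with
$\Cov(\mathbb B(u),\mathbb B(v))=(u\wedge v-uv)\Kc$.

\begin{theorem}[Gaussian approximation under the global null]\label{thm:ga}
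For every $\rho>0$ there is a constant $C$, depending only on $\rho$ and the
constants in {\rm[A1]} and {\rm[A2]}, such that for all $n\ge4$, $K\ge1$ and
$P\in\mathcal P_0$,
\[
\sup_{t\ge\rho}\Big|\Prob_P(T_n^2\le t)-
\Prob\Big(\max_{k\in[K]}\sup_{u\in[0,1]}\|\mathbb B_k(u)\|^2\le t\Big)\Big|
\le Cn^{-1/8}\log^d(nK).
\]
\end{theorem}

Since $\log(nK)\le2\log(n\vee K)$, this contains Theorem~3.1 of \citet{BD26}.
That theorem asserts a rate $n^{-c}$ for some $c=c(\gamma_L,\gamma_U)>0$, and its
proof gives an exponent $c\le1/800$.

\subsection{Bootstrap validity and family-wise error control}

Write $\FWER(P,\gamma)=\Prob_P(\widehat\Sc_\gamma\not\subseteq\Sc)$ and
\[
\mathcal E_{n,q}=\Big(\frac{q^2}n\Big)^{1/4}+q^{-1/2}+\frac nq\,q^{-c_\beta}.
\]

\begin{theorem}[Strong family-wise error control]\label{thm:fwer}
For every $\gamma\in(0,1)$ there is a constant $C$, depending only on $\gamma$
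and the constants in {\rm[A1]} and {\rm[A2]}, such that for all $n\ge4$, $K\ge1$
and all tuning parameters satisfying \eqref{eq:tuning},
\begin{align}
\FWER(P,\gamma)-\gamma&\le C\log^d(nK)\,\mathcal E_{n,q}
&&\text{for all }P\in\mathcal P,\label{eq:strong}\\
|\FWER(P,\gamma)-\gamma|&\le C\log^d(nK)\,\mathcal E_{n,q}
&&\text{for all }P\in\mathcal P_0.\label{eq:null}
\end{align}
\end{theorem}

\begin{corollary}[Theorem~3.2 of \citealp{BD26}]\label{cor:bd}
Let $\gamma_L\ge\gamma_U$, and suppose that $g=q$, $\tau\in(0,1/2)$,
$1\le r\le q$ and $2q+r\le\tau n/2$. Then \eqref{eq:strong} and \eqref{eq:null}
hold with $\mathcal E_{n,q}$ replaced by $\tau^{-1/2}\mathcal R_{n,q,r}$, where
\[
\mathcal R_{n,q,r}=\Big(\frac{q^2}n\Big)^{\frac{2\gamma_U-1}{12\gamma_U-2}}
+q^{-\frac{2\gamma_U-1}{2\gamma_L}}+\Big(\frac rq\Big)^{1/2}
+\frac nq\,r^{-c_\beta}.
\]
\end{corollary}

\begin{proof}
The conditions imply \eqref{eq:tuning}. If $q^2>n$, then $\mathcal R_{n,q,r}>1$
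and the claim is trivial. Otherwise, the three terms of $\mathcal E_{n,q}$ are at
most the first, third and fourth terms of $\mathcal R_{n,q,r}$, because the first
exponent there is less than $1/6$ and $1\le r\le q$.
\end{proof}

The rate $\mathcal R_{n,q,r}$ is never below $n^{-1/10}$, whereas
$\mathcal E_{n,q}\asymp n^{-1/8}$ if $q\asymp n^{1/4}$ and $c_\beta\ge7/2$. For
practical use, \citet{BD26} recommend $\tau=0$, $r=\lfloor\sqrt q\rfloor$,
$g=(q+r)/2$ and $q$ of order $n^{1/3}$. Their theorem excludes $\tau=0$, and for
these block lengths its bound vanishes only if $c_\beta>4$. For deterministic $q$
of this order, Theorem~\ref{thm:fwer} covers the recommendation for every
$c_\beta>2$.

\appendix

\section{Notation and Definitions}
\label{sec:notation}

Put $L=\log(nK)>1$ and $a=2+1/(2\gamma_U-1)$, so that $d=a+4\ge6$. A threshold
$\rho>0$ is fixed. The letter $C$ denotes constants that depend only on $\rho$
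and the constants in [A1] and [A2]. For a random element $U$ of a normed space,
$\|U\|_p=(\E\|U\|^p)^{1/p}$. We write $(x\otimes y)z=\langle y,z\rangle x$, and
$S_{I,k}=\sum_{i\in I}\eps_k^{(i)}$ for an interval $I$ of integers.

\subsection{Hilbert space conventions}

Fix a nonempty set $\Jc\subseteq[K]$ and let $\Ic=[n]\times\Jc$. Let $\X$ be the
direct sum over $j=(s,k)\in\Ic$ of the spaces $\Hb_k$, and put
$\|x\|_\infty=\max_{j\in\Ic}\|x_j\|$. Norms of multilinear forms on $\X$, such
as derivatives, always refer to $\|\cdot\|_\infty$. For a trace-class operator
$A$ on $\X$ with blocks $A_{jj'}$, define
\[
\|A\|_\star=\max_{j,j'}\|A_{jj'}\|_{\rm op}\vee\max_j|\Tr A_{jj}|
\le\max_{j,j'}\|A_{jj'}\|_{\Tr}.
\]
The reference vector is $G=(\mathbb B_k(s/n))_{(s,k)\in\Ic}$, with covariance
operator $\Sigma$. For a random element $X$ of $\X$, let
\[
\dist_\rho(X)=\sup_{t\ge\rho}
\big|\Prob(\|X\|_\infty\le t)-\Prob(\|G\|_\infty\le t)\big|.
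\]
Finally, $W=(C_{n,k}(s))_{(s,k)\in\Ic}$ and $W^*=(C_k^*(s))_{(s,k)\in\Ic}$.

\subsection{Tail bounds}

A centered Gaussian element $Y$ of a Hilbert space with $\E\|Y\|^2\le v$
satisfies $\E\exp\{\|Y\|^2/(4v)\}\le\sqrt2$, by Jensen's inequality applied to
its eigenexpansion. For any collection of at most $nK$ such elements, it follows
that
\begin{equation}\label{eq:gauss}
\Prob\Big(\max_j\|Y_j\|^2>8vL\Big)\le\frac2n,
\qquad \E\max_j\|Y_j\|^2\le8vL.
\end{equation}
Similarly, [A1] gives, for $p\ge1$,
\begin{equation}\label{eq:subexp}
\|\eps_k^{(i)}\|_p\le Cp,\qquad
\Big\|\max_k\|\eps_k^{(i)}\|\Big\|_p\le CpL,\qquad
\Prob\Big(\max_{i\in[n],k\in[K]}\|\eps_k^{(i)}\|>2D_\psi L\Big)\le\frac2n .
\end{equation}

\subsection{Mixing inequalities}
\label{sec:mixing}

Fix $\nu\ge2$ with $c_\beta(1-1/\nu)>2$. Put $b_0=1$ and
$b_h=h^{-c_\beta(1-1/\nu)}$ for $h\ge1$, so that $\sum_{h\ge0}(h+1)b_h\le C$.

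Let $A,A'\subset\Z$ be at distance at least $h\ge0$, one of the two being an
interval. Let $U_1$ be a centered function of $(\eps^{(i)})_{i\in A}$, and let
$U_2,\dots,U_N$, $N\le4$, be functions of $(\eps^{(i)})_{i\in A'}$. Then every
multilinear map $\Psi$ of norm at most one, with values in a separable Banach
space, satisfies
\begin{equation}\label{eq:mix}
\|\E\Psi(U_1,\dots,U_N)\|\le Cb_h\,\|U_1\|_{4\nu}\cdots\|U_N\|_{4\nu}.
\end{equation}
For $h=0$ this is H\"older's inequality. For $h\ge1$, let $\pi$ be the joint law
of the noise on $A$ and on $A'$, and let $\pi'$ be the product of its two
marginals. Their total variation distance is at most $3\beta_h$: it costs
$2\beta_h$ to make the interval and the parts on either side of it mutually
independent, and $\beta_h$ to restore the dependence between the two sides.
Since $\int\Psi\diff\pi'=0$ and $|\pi-\pi'|\le\pi+\pi'$,
\[
\|\E\Psi\|\le\int\|\Psi\|\diff|\pi-\pi'|
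\le(6\beta_h)^{1-1/\nu}\Big(\int\|\Psi\|^\nu\diff(\pi+\pi')\Big)^{1/\nu},
\]
and H\"older's inequality gives \eqref{eq:mix}.

With $\Psi(x,y)=x\otimes y$ we obtain
$\|\Cov(\eps_k^{(0)},\eps_{k'}^{(h)})\|_{\Tr}\le Cb_{|h|}$. In particular,
$\|\Kc_{kk'}\|_{\Tr}\le C$. For finite intervals $I$ and $I'$, the number of
pairs $(i,i+h)\in I\times I'$ differs from $|I\cap I'|$ by at most $|h|$. Hence
\begin{equation}\label{eq:cov}
\big\|\Cov(S_{I,k},S_{I',k'})-|I\cap I'|\,\Kc_{kk'}\big\|_{\Tr}\le C .
\end{equation}
We also have
\begin{equation}\label{eq:moments}
\E\|S_{I,k}\|^2\le C|I|,\qquad \E\|S_{I,k}\|^4\le C|I|^3 .
\end{equation}
The first bound follows from \eqref{eq:cov}. For the second, expand the fourth
power. By \eqref{eq:mix}, a term whose two smallest time indices differ by $h$
is at most $Cb_h$, and there are at most $12|I|^3$ such terms.

\section{Proofs of Main Theorems}
\label{sec:main-proofs}

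The theorems follow from Propositions~\ref{prop:ac}--\ref{prop:boot}, which are
stated in Appendix~\ref{sec:props} and proved after it.

\begin{proof}[Proof of Theorem~\ref{thm:ga}]
We work with unsquared norms, which only replaces $\rho$ by $\sqrt\rho$. Take
$\Jc=[K]$, so that $T_n=\|W\|_\infty$. By Proposition~\ref{prop:clt}, it remains
to compare $Z=\|G\|_\infty$ with $\bar Z=\max_k\sup_u\|\mathbb B_k(u)\|\ge Z$.

Write $\mathbb B(u)=\mathbb W(u)-u\mathbb W(1)$ for a Brownian motion
$\mathbb W$. On each interval $[(s-1)/n,s/n]$, L\'evy's inequality bounds the
tail of the largest increment of $\mathbb W_k$ from the left endpoint by twice
the tail of $\|\mathbb W_k(1/n)\|$. The union bound behind \eqref{eq:gauss} then
gives $\bar Z-Z\le C\sqrt{L/n}$ outside an event of probability $C/n$. For
$t\ge\rho$, therefore,
\[
0\le\Prob(Z\le t)-\Prob(\bar Z\le t)
\le\Prob\big(t-C\sqrt{L/n}\le Z\le t\big)+C/n\le CL^a\sqrt{L/n}.
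\]
The last step is Proposition~\ref{prop:ac} with $\eta=C\sqrt{L/n}/\rho$, and is
trivial if $\eta>1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fwer}]
We may assume that $\Jc=[K]\setminus\Sc$ is nonempty. We may also assume that
$L^3q\le\sqrt n$, since otherwise $L^d\mathcal E_{n,q}>1$. Put
$\widehat c=\widehat Q_{1-\gamma}(\Jc)^{1/2}$. As
$\widehat Q_{1-\gamma}\ge\widehat Q_{1-\gamma}(\Jc)$, we have
\[
\FWER(P,\gamma)\le\Prob(\|W\|_\infty>\widehat c\,),
\]
with equality if $P\in\mathcal P_0$. It suffices to show that the right-hand side
is close to $\gamma$.

Let $H$ be the distribution function of $\|G\|_\infty$. It is continuous on
$(0,\infty)$, because each $\|G_j\|^2$ is zero or a weighted sum of independent
$\chi_1^2$ variables. For $k\in\Jc$, the component of
$\mathbb B_k(\lfloor n/2\rfloor/n)$ along a leading eigenvector of $\Kc_{kk}$ is
normal with variance at least $C_L^2/5$. Hence $H(t)\le2t/C_L$, and the choice
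$\rho=C_L(1-\gamma)/4$ gives $H(\rho)\le(1-\gamma)/2$.

Set $\delta=CL^d\mathcal E_{n,q}$ with $C$ sufficiently large. The first two
terms of $\mathcal E_{n,q}$ have product $n^{-1/4}$, so
$n^{-1/8}\le\mathcal E_{n,q}$. Proposition~\ref{prop:clt} thus gives
$\dist_\rho(W)\le\delta$. Given the data, $W^*$ is centered Gaussian. By
Propositions~\ref{prop:boot} and~\ref{prop:comparison}, there is an event
$\Omega$ with $\Prob(\Omega^c)\le\delta$ on which the conditional distribution
function $H^*$ of $\|W^*\|_\infty$ satisfies
\[
\sup_{t\ge\rho}|H^*(t)-H(t)|
\le CL^{a+2}\Big\{\Big(\frac{L^3q}{\sqrt n}+\frac1q\Big)^{1/2}+\frac1n\Big\}
\le\delta .
\]
We may assume that $4\delta<\gamma\wedge(1-\gamma)$. There are then
$t_-,t_+>\rho$ with $H(t_\pm)=1-\gamma\pm2\delta$. On $\Omega$ we have
$H^*(t_-)<1-\gamma<H^*(t_+)$, and so $t_-\le\widehat c\le t_+$. Consequently,
\[
\gamma-4\delta\le\Prob(\|W\|_\infty>t_+)-\delta
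\le\Prob(\|W\|_\infty>\widehat c\,)
\le\Prob(\|W\|_\infty>t_-)+\delta\le\gamma+4\delta. \qedhere
\]
\end{proof}

\section{Supporting Results}
\label{sec:supporting}

\subsection{Main supporting results}
\label{sec:props}

\begin{proposition}[Anti-concentration]\label{prop:ac}
There is a constant $C_*\ge1$ with the following property. If $G'$ is centered
Gaussian in $\X$ and $\|\Cov(G')-\Sigma\|_\star\le1/(C_*L^{a-1})$, then for all
$t\ge\rho$ and $\eta\in(0,1/2]$,
\[
\Prob\big((1-\eta)t\le\|G'\|_\infty\le t\big)\le CL^a\eta+2/n .
\]
\end{proposition}

\begin{proposition}[Gaussian comparison]\label{prop:comparison}
If $G'$ is centered Gaussian in $\X$ and $\|\Cov(G')-\Sigma\|_\star\le\Delta$
for some $\Delta>0$, then $\dist_\rho(G')\le CL^{a+2}(\sqrt\Delta+1/n)$.
\end{proposition}

\begin{proposition}[Gaussian approximation on the grid]\label{prop:clt}
If $\Jc\cap\Sc=\varnothing$, then $\dist_\rho(W)\le CL^dn^{-1/8}$.
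\end{proposition}

\begin{proposition}[Bootstrap covariance]\label{prop:boot}
Suppose that $\Jc\cap\Sc=\varnothing$, that \eqref{eq:tuning} holds and that
$L^3q\le\sqrt n$. Outside an event of probability $C(1/n+nq^{-1-c_\beta})$, the
covariance operator $\widehat\Sigma$ of $W^*$ given the data satisfies
\[
\|\widehat\Sigma-\Sigma\|_\star\le C\Big(\frac{L^3q}{\sqrt n}+\frac1q\Big).
\]
\end{proposition}

\subsection{Anti-concentration}

\begin{lemma}\label{lem:convex}
Let $G'$ be centered Gaussian in $\X$ with covariance operator $\Sigma'$. Put
$Z=\|G'\|_\infty$, let $J$ be the first index with $\|G'_J\|=Z$, and let
$\sigma^2=\langle\Sigma'_{JJ}G'_J,G'_J\rangle/Z^2$, with $0/0=0$. Then for all
$t\in\R$ and $y,\kappa>0$,
\[
\Prob(|Z-t|\le y,\ \sigma\ge\kappa)\le4\pi y\,\E Z/\kappa^2 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
Let $G''$ be an independent copy of $G'$. Given $G'$, the variable
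$\zeta=\langle G''_J,G'_J\rangle/Z$ has the law $N(0,\sigma^2)$. For $\alpha>0$
we have $Z+\alpha\zeta\le\|G'+\alpha G''\|_\infty$, and the right-hand side is
distributed as $\sqrt{1+\alpha^2}\,Z\le Z+\alpha^2Z/2$. Therefore
\[
\E\big[(Z-t+\alpha\zeta)_+-(Z-t)_+\big]\le\alpha^2\,\E Z/2 .
\]
Given $G'$, the term in brackets has nonnegative mean, by Jensen's inequality.
The term is also at least $\alpha\zeta_+-|Z-t|$, so its conditional mean is at
least $\alpha\sigma/\sqrt{2\pi}-|Z-t|$. For $\alpha=2\sqrt{2\pi}\,y/\kappa$, this
is at least $y$ on the event in question. Hence $y$ times the probability of that
event is at most $4\pi y^2\,\E Z/\kappa^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ac}]
We keep the notation of the lemma and bound $\sigma$ from below. For a constant
$C_0\ge1$ to be chosen, let
\[
M=\big\lceil(C_0L)^{1/(2\gamma_U-1)}\big\rceil,\qquad \lambda=\frac1{C_0LM},
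\]
and choose $C_*\ge1$ so that $1/\lambda\le C_*L^{a-1}$. Then
$\|\Sigma'-\Sigma\|_\star\le\lambda$.

Fix $j=(s,k)$. Let $(\lambda_i')$ and $(\lambda_i)$ be the eigenvalues of
$\Sigma'_{jj}$ and $\Sigma_{jj}=\frac sn(1-\frac sn)\Kc_{kk}$ in decreasing order.
Weyl's inequality gives $|\lambda'_i-\lambda_i|\le\lambda$, and the two traces
also differ by at most $\lambda$. If $\Pi_j$ is the spectral projection of
$\Sigma'_{jj}$ for $[0,\lambda]$, then by [A2],
\[
\E\|\Pi_jG'_j\|^2\le M\lambda+\sum_{i>M}\lambda_i'
\le(2M+1)\lambda+\sum_{i>M}\lambda_i
\le\Big(3+\frac{C_U^2}{2\gamma_U-1}\Big)\frac1{C_0L}.
\]
Choose $C_0$ so that the right-hand side is at most $\rho^2/(64L)$. By
\eqref{eq:gauss}, we then have $\max_j\|\Pi_jG_j'\|^2\le\rho^2/8$ outside an
event of probability $2/n$. If this bound holds and $Z\ge\rho/2$, then
\[
\sigma^2\ge\lambda\,\frac{Z^2-\|\Pi_JG'_J\|^2}{Z^2}\ge\frac\lambda2 .
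\]
Lemma~\ref{lem:convex} with $y=\eta t$ now gives
\[
\Prob((1-\eta)t\le Z\le t)\le8\pi\eta t\,\E Z/\lambda+2/n .
\]
Since $\Tr\Sigma'_{jj}\le C$, \eqref{eq:gauss} provides a constant $C_1$ with
$\E Z\le C_1\sqrt L$ and $\Prob(Z>C_1\sqrt L)\le2/n$. The first of these bounds
proves the claim for $t\le2C_1\sqrt L$, and the second proves it for larger $t$.
\end{proof}

\subsection{Gaussian comparison and approximation}

Call $\phi:\X\to\R$ \emph{smooth} if its derivatives of orders one to three are
bounded and continuous. For a centered square-integrable $X$ in $\X$, let
\[
R_X(\phi)=\E\,D\phi(X)[X]-\E\Tr\{D^2\phi(X)\Cov(X)\}.
\]
Gaussian integration by parts says that $R_X(\phi)=0$ if $X$ is Gaussian. Let $F$
be smooth and $X$ independent of $G$. Put $Z_u=\sqrt u\,X+\sqrt{1-u}\,G$ and
$\phi_{u,y}(x)=F(\sqrt u\,x+\sqrt{1-u}\,y)$. Differentiating $\E F(Z_u)$ in $u$
and integrating by parts in $G$ gives
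\begin{equation}\label{eq:interp}
\E F(X)-\E F(G)=\frac12\int_0^1
\Big[\E\Tr\big\{D^2F(Z_u)(\Cov(X)-\Sigma)\big\}
+\frac{\E R_X(\phi_{u,G})}u\Big]\diff u ,
\end{equation}
where $R_X(\phi_{u,G})$ means $y\mapsto R_X(\phi_{u,y})$ evaluated at $G$.

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $\eta\in(0,1/2]$. For each $t\ge\rho$ there is a smooth function $F_t$ such
that $\one\{\|x\|_\infty\le(1-\eta)t\}\le F_t(x)\le\one\{\|x\|_\infty\le t\}$,
$\|D^3F_t(x)\|\le C(L/\eta)^3$ and, for every trace-class $A$,
\begin{equation}\label{eq:hess}
|\Tr\{D^2F_t(x)A\}|\le C(L/\eta)^2\|A\|_\star\,
\one\{(1-\eta)t\le\|x\|_\infty\le t\}.
\end{equation}
Moreover, every random element $X$ of $\X$ satisfies
\begin{equation}\label{eq:unsmooth}
\dist_\rho(X)\le\sup_{t\ge\rho}|\E F_t(X)-\E F_t(G)|+CL^a\eta+2/n .
\end{equation}
\end{lemma}

\begin{lemma}[Approximate integration by parts]\label{lem:stein}
If $\Jc\cap\Sc=\varnothing$, then every smooth $\phi$ satisfies
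$|R_W(\phi)|\le CL^3n^{-1/2}\sup_x\|D^3\phi(x)\|$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Fix a $C^\infty$ function $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,1/2]$
and $0$ on $[1,\infty)$. With $\theta=2L/\eta$, define
\[
w_j(x)=\exp\{\theta(\|x_j\|^2/t^2-1)\},\qquad
\Phi=\sum_{j\in\Ic}w_j,\qquad F_t=\chi\circ\Phi .
\]
If $\|x\|_\infty\le(1-\eta)t$, then $\Phi(x)\le nKe^{-2L}\le1/4$. If
$\|x\|_\infty>t$, then $\Phi(x)>1$. This proves the bounds on $F_t$. The
derivatives of $F_t$ vanish unless $1/2\le\Phi(x)\le1$, and in that case
$\sum_jw_j\le1$ and $(1-\eta)t\le\|x\|_\infty\le t$. With $y_j=2\theta x_j/t^2$,
the blocks of the second derivative are
\[
D^2F_t(x)_{jj'}=\chi''(\Phi)\,w_jw_{j'}\,y_j\otimes y_{j'}
+\one\{j=j'\}\,\chi'(\Phi)\,w_j
\big(y_j\otimes y_j+2\theta t^{-2}\,\mathrm{id}\big).
\]
Both $\|y_j\|$ and $2\theta t^{-2}$ are at most $CL/\eta$, which gives
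\eqref{eq:hess}. One more differentiation produces sums with weights of bounded
total mass, in which each term has three factors $y_j$, or one such factor and
one factor $2\theta t^{-2}$. This bounds $D^3F_t$. Finally,
\[
\E F_t(X)\le\Prob(\|X\|_\infty\le t)\le\E F_{t/(1-\eta)}(X),
\]
so \eqref{eq:unsmooth} follows from Proposition~\ref{prop:ac} for $G'=G$ at the
points $t$ and $t/(1-\eta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stein}]
By homogeneity, assume that $\|D^3\phi\|\le1$. We have $W=\sum_{i=1}^nX_i$, where
$X_i$ has coordinates $n^{-1/2}(\one\{i\le s\}-s/n)\eps_k^{(i)}$. By
\eqref{eq:subexp}, the $L^{4\nu}$ norm of $\|X_i\|_\infty$ is at most
$\xi=CL/\sqrt n$. For fixed $i$ and $h\ge0$, let
\[
V_h=\sum_{i':|i'-i|\ge h}X_{i'},\quad Y_h=V_h-V_{h+1},\quad
Q_h=D^2\phi(V_h),\quad \bar Q_h=\int_0^1D^2\phi(V_{h+1}+vY_h)\diff v .
\]
Then $V_0=W$, $V_h=0$ for $h\ge n$, and $Y_h$ has at most two summands.
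Telescoping gives $D\phi(W)[X_i]=D\phi(0)[X_i]+\sum_h\bar Q_h[Y_h,X_i]$. Since
$X_i$ is centered and $W=\sum_hY_h$,
\[
R_W(\phi)=\sum_{i=1}^n\sum_{h\ge0}\E\,(\bar Q_h-\E Q_0)[Y_h,X_i].
\]
With $U_l=Q_l-Q_{l+1}$, we split
\[
\bar Q_h-\E Q_0=\big\{\bar Q_h-Q_{2h+1}+\E(Q_{2h+1}-Q_0)\big\}
+\sum_{l>2h}(U_l-\E U_l).
\]
The term in braces has norm at most
$\sum_{l\le2h}(\|Y_l\|_\infty+\E\|Y_l\|_\infty)$. Like $Y_h$, it depends only on
times at distance at least $h$ from $i$. By \eqref{eq:mix}, with $X_i$ as the
centered factor, it contributes at most $C(h+1)b_h\xi^3$.

Next, $\|U_l\|\le\|Y_l\|_\infty$. The variable $U_l$ depends on times at distance
at least $l$ from $i$, while $(Y_h,X_i)$ depends on times at distance at most
$h$. By \eqref{eq:mix}, with $U_l-\E U_l$ as the centered factor, the $l$th
summand contributes at most $Cb_{l-h}\xi^3$. Altogether,
\[
|R_W(\phi)|\le Cn\xi^3\sum_{h\ge0}\Big\{(h+1)b_h+\sum_{l>h}b_l\Big\}
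\le Cn\xi^3\le CL^3n^{-1/2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comparison}]
If $\Delta>1/(C_*L^{a-1})$, the claim is trivial. Otherwise, take
$\eta=\sqrt\Delta/2$ and apply \eqref{eq:interp} with $X=G'$ and $F=F_t$. The
term involving $R_X$ vanishes. Each $Z_u$ is Gaussian with
$\|\Cov(Z_u)-\Sigma\|_\star\le\Delta$, so \eqref{eq:hess} and
Proposition~\ref{prop:ac} yield
\[
|\E F_t(G')-\E F_t(G)|\le C(L/\eta)^2\Delta\,(L^a\eta+1/n)
\le CL^{a+2}(\sqrt\Delta+1/n).
\]
Now use \eqref{eq:unsmooth}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clt}]
For $k\in\Jc$ we have $\sqrt n\,C_{n,k}(s)=S_{[s],k}-(s/n)S_{[n],k}$, so
\eqref{eq:cov} gives $\|\Cov(W)-\Sigma\|_\star\le C/n$. Apply \eqref{eq:interp}
with $X=W$ and $F=F_t$, and note that
$\|D^3\phi_{u,y}\|\le Cu^{3/2}(L/\eta)^3$. Lemmas~\ref{lem:smooth}
and~\ref{lem:stein} yield
\[
\dist_\rho(W)\le C\Big(\frac{L^2}{\eta^2n}+\frac{L^6}{\eta^3\sqrt n}
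+L^a\eta+\frac1n\Big).
\]
Take $\eta=n^{-1/8}/2$.
\end{proof}

\subsection{The bootstrap covariance}

For $\ell\in[m+1]$, let $B_\ell$ be the set of $i\in[n]$ with
$(\ell-1)(q+r)<i\le\ell(q+r)$, and put $p=3L$. The following lemma combines the
usual separation of odd and even blocks \citep{Yu94} with Rosenthal's inequality.

\begin{lemma}\label{lem:blocks}
Let at most $3(nK)^2$ sequences $(Y_\ell)_{\ell\in[m+1]}$ be given, each with
values in a separable Hilbert space, where $Y_\ell$ is a function of
$(\eps^{(i)})_{i\in B_\ell}$ with $\|Y_\ell\|_p<\infty$. Outside an event of
probability $C(1/n+nq^{-1-c_\beta})$, all of them satisfy
\[
\Big\|\sum_\ell(Y_\ell-\E Y_\ell)\Big\|
\le CL\Big\{\Big(\sum_\ell\E\|Y_\ell\|^2\Big)^{1/2}+\max_\ell\|Y_\ell\|_p\Big\}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Treat odd and even $\ell$ separately. Blocks of the same parity are more than
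$q$ apart. By induction on their number, their joint law is within total
variation distance $m\beta_q\le C_\beta nq^{-1-c_\beta}$ of the product of their
laws. We may therefore take them to be independent. For independent centered
elements $Y'_\ell$ of a separable Hilbert space and $p\ge2$, Theorem~4.1 of
\citet{Pin94} gives, with an absolute constant $C$,
\[
\Big\|\sum_\ell Y'_\ell\Big\|_p\le Cp\Big\{
\Big(\sum_\ell\E\|Y'_\ell\|^2\Big)^{1/2}
+\Big(\sum_\ell\E\|Y'_\ell\|^p\Big)^{1/p}\Big\}.
\]
Apply this to $Y'_\ell=Y_\ell-\E Y_\ell$, noting that $(m+1)^{1/p}\le e$. By
Markov's inequality, the norm of a sum exceeds $e$ times its $L^p$ norm with
probability at most $e^{-p}=(nK)^{-3}$. A union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boot}]
By \eqref{eq:tuning}, $m\ge n/(4q)$. For $j=(s,k)\in\Ic$ and $\ell\in[m]$, put
$\ell_s=\lfloor s/(q+r)\rfloor$, $c_{s\ell}=\one\{\ell\le\ell_s\}-s/n$ and
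\[
\widehat v_{\ell j}=\frac1{\sqrt{mq}}\sum_{i\in I_\ell}
\Big(\one\{i\le s\}-\frac sn\Big)\widehat\eps_{i,k},
\qquad
v_{\ell j}=\frac{c_{s\ell}}{\sqrt{mq}}\,S_{I_\ell,k}.
\]
By \eqref{eq:boot}, $\widehat\Sigma=\sum_\ell\widehat v_\ell\otimes\widehat v_\ell$.
We compare it with $\Sigma$ by way of
$\widetilde\Sigma=\sum_\ell v_\ell\otimes v_\ell$.

\emph{Bias.} For $j=(s,k)$ and $j'=(s',k')$, stationarity gives
\[
\E\widetilde\Sigma_{jj'}=\Big(\frac1m\sum_{\ell=1}^mc_{s\ell}c_{s'\ell}\Big)
\cdot\frac1q\Cov(S_{[q],k},S_{[q],k'}).
\]
Since $|\ell_s/m-s/n|\le1/m$, the first factor is within $3/m$ of
$(s\wedge s')/n-ss'/n^2$. By \eqref{eq:cov}, the second is within $C/q$ of
$\Kc_{kk'}$ in trace norm. Hence
\begin{equation}\label{eq:bias}
\|\E\widetilde\Sigma-\Sigma\|_\star\le C(q/n+1/q).
\end{equation}

\emph{Fluctuation.} We apply Lemma~\ref{lem:blocks} to three families of
sequences. The first consists of $Y_\ell=v_{\ell j}\otimes v_{\ell j'}$, with the
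Hilbert--Schmidt norm, and the second of $Y_\ell=\|v_{\ell j}\|^2$; in both,
$Y_{m+1}=0$. By \eqref{eq:moments} and \eqref{eq:subexp}, these satisfy
$\sum_\ell\E\|Y_\ell\|^2\le Cq/m$ and $\|Y_\ell\|_p\le CL^2q/m$. As
$q/m\le4q^2/n$ and $q\le\sqrt n$, the lemma gives
\begin{equation}\label{eq:fluct}
\|\widetilde\Sigma-\E\widetilde\Sigma\|_\star\le CL^3q/\sqrt n .
\end{equation}
The third family consists of $Y_\ell=S_{I\cap B_\ell,k}$ for intervals
$I\subseteq[n]$ and $k\in\Jc$. Here $\sum_\ell\E\|Y_\ell\|^2\le C|I|$ and
$\|Y_\ell\|_p\le CLq$, so
\begin{equation}\label{eq:intervals}
\|S_{I,k}\|^2\le CL^4(|I|+q^2)\qquad\text{for all such $I$ and $k$.}
\end{equation}
From now on we work on the event on which \eqref{eq:fluct}, \eqref{eq:intervals}
and $\max_{i,k}\|\eps_k^{(i)}\|\le2D_\psi L$ hold. It has the required
probability, by Lemma~\ref{lem:blocks} and \eqref{eq:subexp}.

\emph{Residuals.} Fix $j=(s,k)$. Since $\delta_k=0$, we have
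$\widehat\eps_{i,k}=\eps_k^{(i)}-S_{I,k}/|I|$ on each retained segment $I$. The
numbers $N_{L,k}$ and $N_{R,k}$ are multiples of $q+r$ that differ by less than
$4(q+r)$. All but at most three of the blocks $I_\ell$ therefore lie within a
retained segment. For these exceptional blocks and for $\ell=\ell_s+1$, we use
the crude bound $\|\widehat v_{\ell j}-v_{\ell j}\|^2\le CL^2q/m$.

For every other $\ell$, we have $\one\{i\le s\}-s/n=c_{s\ell}$ on $I_\ell$. If
$I$ is the retained segment containing $I_\ell$, then
\[
\widehat v_{\ell j}-v_{\ell j}=-c_{s\ell}\sqrt{q/m}\;S_{I,k}/|I| .
\]
The segment $I$ has length at least $q$ and contains at most $|I|/q$ blocks. By
\eqref{eq:intervals}, it contributes at most
$\|S_{I,k}\|^2/(m|I|)\le CL^4q/m$ to the sum of squares. Thus, whatever the
value of $\widehat\omega_k$,
\[
\sum_\ell\|\widehat v_{\ell j}-v_{\ell j}\|^2\le CL^4q^2/n\le C .
\]
Moreover, $\sum_\ell\|v_{\ell j}\|^2=\Tr\widetilde\Sigma_{jj}\le C$ by
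\eqref{eq:bias}, \eqref{eq:fluct} and $L^3q\le\sqrt n$. Since
$\|x\otimes y\|_{\Tr}=\|x\|\|y\|$, the Cauchy--Schwarz inequality gives
$\|\widehat\Sigma-\widetilde\Sigma\|_\star\le CL^2q/\sqrt n$. Together with
\eqref{eq:bias} and \eqref{eq:fluct}, this proves the proposition.
\end{proof}

\end{document}
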